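\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ran}{{\rm ran}\,}

\begin{document}

\title[Jones-Wenzl projections and Temperley-Lieb channels]{Separability of Jones-Wenzl projections and capacities of Temperley-Lieb channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Temperley-Lieb channels of the free orthogonal quantum group $O_N^+$ in the lowest weight case, where Brannan, Collins, Lee and Youn left open the PPT property, the entanglement breaking property and degradability. We prove that, once $N$ exceeds an absolute constant, every Jones-Wenzl projection is separable across every cut into a left and a right part. This answers all three questions for large $N$, uniformly in the weights. Separate arguments determine the PPT channels for all $N\ge 3$ and the degradable ones for all $N\ge 4$. For all $N\ge 3$ we compute the quantum and private capacities of the lowest weight channels exactly, and we determine which Temperley-Lieb channels have zero quantum capacity.
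\end{abstract}

\maketitle

\section{Introduction}

Symmetry is one of the few tools that make the capacities of a quantum channel computable. Capacities are given by limits over many uses of the channel, and these limits can usually be removed only when the channel has some structure, such as being degradable, having positive partial transpose (shortly, PPT) or being entanglement breaking (shortly, EB). Symmetry helps twice, first in verifying the structure and then in solving the optimization that remains.

Representation theory supplies many symmetric channels, since any isometric intertwiner from an irreducible representation into a tensor product of two others can serve as a Stinespring isometry. For $SU(2)$ this gives the channels studied in \cite{AN14}, among which are the optimal cloning machines. Brannan and Collins \cite{BC18} applied the construction to the free orthogonal quantum group $O_N^+$, whose irreducible representations $H_0,H_1,H_2,\cdots$ obey the fusion rule of $SU(2)$. An inclusion $H_k\subseteq H_l\otimes H_m$ then gives a channel $\Phi^{k\to l}_m:B(H_k)\to B(H_l)$ with environment $H_m$, called a {\em Temperley-Lieb channel} (shortly, TL-channel).

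The structure of TL-channels was investigated by Brannan, Collins, Lee and Youn \cite{BCLY20}. Outside the {\em lowest weight} case $k=|l-m|$ they showed that these channels are not EB and, for large $N$, are neither PPT nor degradable nor anti-degradable. They left the lowest weight case unsettled for each of these properties (see \cite[Table 1]{BCLY20} and the discussion following it). This case consists of the complementary pairs
$$\Phi^{k\to l}_{k+l}\quad\text{and}\quad \Phi^{k\to k+l}_{l},$$
the second of which is the free analogue of the cloning machine. Later Youn \cite{Y21} studied the capacities of TL-channels in the limit $N\to\infty$, and Park, Jung, Park and Youn \cite{PJPY24} showed that PPT implies separability across the first cut for $O_N^+$-invariant states on three tensor factors, which is the setting of the case $k+l=3$.

The Choi matrix of $\Phi^{k\to l}_{k+l}$ is a multiple of the Jones-Wenzl projection $p_{k+l}$, regarded as an operator on $H_k\otimes H_l$. For $SU(2)$ this is a symmetric projection, which is separable because it is the average of a product state over the group. For $O_N^+$ the same averaging takes place in a noncommutative algebra and does not give a separable decomposition. Moreover, $p_{k+l}$ has a kernel, so it lies on the boundary of the positive cone. Knowing that it is close to a separable operator is therefore not enough, and arguments based on a separable ball around the identity \cite{GB02} do not apply directly.

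This paper treats the lowest weight case and obtains the following results, for all weights $k,l,m$ allowed by the fusion rule.
\begin{enumerate}
\item For every $N\ge 3$, the channel $\Phi^{k\to l}_m$ is PPT if and only if $m=k+l$. These are also exactly the TL-channels with zero quantum capacity, and exactly those with zero private capacity.
\item For every $N\ge 3$, the quantum and private capacities of $\Phi^{k\to k+l}_l$ are both equal to $\log(\dim H_{k+l}/\dim H_l)$.
\item For every $N\ge 4$, the channel $\Phi^{k\to l}_m$ is anti-degradable if and only if $m=k+l$, and degradable if and only if $l=k+m$.
\item There is an absolute constant $N_0$ such that, for every $N\ge N_0$, the channel $\Phi^{k\to l}_m$ is EB if and only if $m=k+l$.
\end{enumerate}
Thus the three questions are answered completely for $N\ge N_0$, with a threshold that does not depend on the weights. Two points remain undecided in the lowest weight case, namely the EB property for $3\le N<N_0$ and degradability for $N=3$. We do not compute $N_0$. The capacity statements (1) and (2) do not depend on these points.

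For (4) we cover $H_{k+l}$ by a family of product subspaces indexed by a complex Grassmannian. An entanglement witness is controlled on each of these subspaces. Analytic continuation extends the control to the coherences between two different subspaces, and the noncommutative Grothendieck inequality keeps the errors independent of $k$ and $l$.

Section 2 recalls the required facts on capacities and on $O_N^+$. Section 3 determines the PPT channels and shows that all other TL-channels have positive quantum capacity. The capacity formula is proved in Section 4, degradability in Section 5 and separability in Section 6. Section 7 contains examples.

\section{Preliminaries}

\subsection{Quantum channels and capacities}\label{subsec-channels}

All Hilbert spaces are finite dimensional, and logarithms are to base $2$. A channel $\Phi=(\id\otimes\Tr)(v\cdot v^*)$ with Stinespring isometry $v$ has the complementary channel $\widetilde{\Phi}=(\Tr\otimes \id)(v\cdot v^*)$. Its adjoint $\Phi^*$ with respect to the trace is unital and completely positive (shortly, UCP). We call $\Phi$ {\em degradable} if $\widetilde{\Phi}=D\circ\Phi$ for a channel $D$, and {\em anti-degradable} if $\widetilde{\Phi}$ is degradable. Following \cite{BDHM10,SD22}, we call $\Phi$ {\em transpose degradable} if there is a channel $D$ with $D(\Phi(\rho))=\widetilde{\Phi}(\rho)^t$ for all $\rho$.

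A bipartite operator is {\em separable} if it is a sum of tensor products of positive operators. A channel is EB if its Choi matrix $C$ is separable, and PPT if $C^\Gamma\ge 0$, where $\Gamma$ is the transpose on the first factor. A channel from $B(H_A)$ to $B(H_B)$ is anti-degradable if and only if $C$ has a {\em symmetric extension}, i.e. a positive operator on $H_A\otimes H_B\otimes H_B$ whose partial traces over the second and over the third factor are both $C$ \cite{ML09}.

Let $H(\cdot)$ be the von Neumann entropy. For a state $\rho$ and an ensemble $\mathcal{E}=(\lambda_x,\rho_x)_x$ we set
$$I_c(\rho,\Phi)=H(\Phi(\rho))-H(\widetilde{\Phi}(\rho)),$$
$$\chi(\mathcal{E},\Phi)=H\Big(\sum_x\lambda_x\Phi(\rho_x)\Big)-\sum_x\lambda_xH(\Phi(\rho_x)).$$
The {\em quantum capacity} and the {\em private capacity} are given by
$$Q(\Phi)=\sup_{\nu\ge 1}\frac1\nu\max_\rho I_c(\rho,\Phi^{\otimes \nu}),$$
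$$P(\Phi)=\sup_{\nu\ge 1}\frac1\nu\sup_{\mathcal{E}}\big[\chi(\mathcal{E},\Phi^{\otimes \nu})-\chi(\mathcal{E},\widetilde{\Phi}^{\otimes \nu})\big],$$
see \cite{D05}. We have $Q\le P$, and $Q$ does not increase under composition with channels on either side. EB channels are PPT, and both PPT channels and anti-degradable channels have $Q=0$. We refer to \cite{H12} for these facts.

\subsection{The quantum group $O_N^+$ and Temperley-Lieb channels}

We only need the following concrete description of the representation category of $O_N^+$, for which we refer to \cite{B96,KL94,BC18,BCLY20}. Throughout the paper $N\ge 3$, and $0<q<1$ is determined by $q+q^{-1}=N$. Thus $q\le \frac{3-\sqrt5}{2}$ and $q^2<0.146$. We write
$$[n]=q^{1-n}\,\frac{1-q^{2n}}{1-q^2},\qquad t_n=\frac{[n]}{[n+1]}\in[0,q).$$

Let $(e_i)$ be the standard basis of $\Comp^N$ and $\cup=\sum_ie_i\otimes e_i$. The space $H_n\subseteq(\Comp^N)^{\otimes n}$ consists of the vectors annihilated by $\cup^*$ on every pair of adjacent factors. Its dimension is $d_n=[n+1]$, and the orthogonal projection $p_n$ onto it is the {\em Jones-Wenzl projection}. We have $H_{k+l}\subseteq H_k\otimes H_l$. The matrix $p_n$ is real, so that the transpose is defined on $B(H_n)$, and it commutes with the unitary $R$ reversing the order of the factors. For a real orthonormal basis $(\xi_i)$ of $H_r$ we set $\cup_r=\sum_i\xi_i\otimes R\xi_i$.

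The inclusion $H_k\subseteq H_l\otimes H_m$ of representations occurs exactly when $k=x+y$, $l=x+r$ and $m=y+r$ for some integers $x,y,r\ge0$, a condition which is symmetric in $k,l,m$. The isometric intertwiner is
\begin{equation}\label{eq-intertwiner}
v^{l,m}_k=\theta(x,y,r)^{-\frac12}\,(p_l\otimes p_m)(1_x\otimes\cup_r\otimes 1_y)|_{H_k},
\end{equation}
where
\begin{equation}\label{eq-theta}
\theta(x,y,r)=\prod_{j=1}^r\frac{[j]\,[x+y+j+1]}{[x+j]\,[y+j]}.
\end{equation}
Both partial traces of the projection $p^{l,m}_k=v^{l,m}_k(v^{l,m}_k)^*$ on $H_l\otimes H_m$ are multiples of the identity. Note that $p^{k,l}_{k+l}=p_{k+l}$.

\begin{defn}
The TL-channel $\Phi^{k\to l}_m:B(H_k)\to B(H_l)$ is given by
$$\Phi^{k\to l}_m(\rho)=(\id\otimes\Tr)\big(v^{l,m}_k\rho\,(v^{l,m}_k)^*\big).$$
\end{defn}

Since $Rv^{l,m}_k=v^{m,l}_kR$, the complementary channel of $\Phi^{k\to l}_m$ is $\rho\mapsto R\,\Phi^{k\to m}_l(R\rho R)R$, which is unitarily equivalent to $\Phi^{k\to m}_l$.

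We form Choi matrices with the maximally entangled vector $\cup_k$. This differs from the usual convention by the unitary $R$ on the first factor, which affects none of the properties in Section \ref{subsec-channels}. The following is \cite[Theorem 3.3]{BCLY20}, and a special case of \cite[Theorem 4.5]{LY22}, whose notation for the channels we use.

\begin{prop}\label{prop-Choi}
The Choi matrix of $\Phi^{k\to l}_m$ is
$$(\id\otimes\Phi^{k\to l}_m)(\cup_k\cup_k^*)=\frac{d_k}{d_m}\,p^{k,l}_m.$$
\end{prop}

Let $a_i,b_i:H_n\to H_{n-1}$ be the restrictions of $1\otimes e_i^*$ and $e_i^*\otimes1$ respectively, with $a_i=b_i=0$ on $H_0$. Then $\sum_ia_i^*a_i=\sum_ib_i^*b_i=1$ on $H_n$ for $n\ge1$. Wenzl's recursion \cite{W87},
$$p_{n+1}=p_n\otimes1-t_n(p_n\otimes1)(1\otimes\cup\cup^*)(p_n\otimes1),$$
and its mirror image say that
\begin{equation}\label{eq-Wenzl}
a_ia_j^*=\delta_{ij}-t_n\,a_i^*a_j,\qquad b_ib_j^*=\delta_{ij}-t_n\,b_i^*b_j\qquad\text{on }H_n.
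\end{equation}
We denote by
$$K=\sum_{i=1}^Na_i\otimes b_i:H_k\otimes H_l\to H_{k-1}\otimes H_{l-1}$$
the contraction of the two middle factors, for any $k,l$. Its kernel is $H_{k+l}$, and \eqref{eq-Wenzl} gives
\begin{equation}\label{eq-KK}
KK^*=(N-t_k-t_l)+t_kt_l\,K^*K\ \ge\ N-2q\qquad\text{on }H_k\otimes H_l.
\end{equation}

\subsection{The projective norm}

For $X\in B(H_k)\otimes B(H_l)$ let $\norm{X}_\pi$ be the infimum of $\sum_i\norm{x_i}\norm{y_i}$ over all decompositions $X=\sum_ix_i\otimes y_i$. This norm is submultiplicative. Its dual norm with respect to the trace is
$$\norm{W}_*=\sup\{|\Tr(W(x\otimes y))|:\norm{x},\norm{y}\le1\}.$$
The noncommutative Grothendieck inequality of Pisier and Haagerup \cite{P78,H85} states that for a bilinear form $\phi$ of norm at most one on a pair of $C^*$-algebras there are states $\varphi_1,\varphi_2,\psi_1,\psi_2$ with
$$|\phi(x,y)|^2\le\big(\varphi_1(x^*x)+\varphi_2(xx^*)\big)\big(\psi_1(y^*y)+\psi_2(yy^*)\big).$$
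By duality and the Cauchy-Schwarz inequality, any bounded measurable families of self-adjoint operators $x_\omega$, $y_\omega$ on a probability space satisfy
\begin{equation}\label{eq-GT}
\Big\Vert\int x_\omega\otimes y_\omega\,d\omega\Big\Vert_\pi\le2\,\Big\Vert\int x_\omega^2\,d\omega\Big\Vert^{\frac12}\Big\Vert\int y_\omega^2\,d\omega\Big\Vert^{\frac12}.
\end{equation}

\section{PPT property and positivity of the quantum capacity}

We first expand $p_{k+l}$ in the operators $E_j=(K^*)^jK^j$ on $H_k\otimes H_l$. Expansions of this type are well known in Temperley-Lieb theory (see e.g. \cite{FK97}). We include a proof that gives the bounds we need.

\begin{lem}\label{lem-expansion}
For $k,l\ge1$ we have
$$p_{k+l}=1+\sum_{j=1}^{\min(k,l)}(-1)^jc_jE_j\qquad\text{on }H_k\otimes H_l,$$
where $c_1\ge 1/N$ and $0\le c_j\le q^{j(j-1)}(N-2q)^{-j}$.
\end{lem}

\begin{proof}
Put $\mu_0=0$, $\nu_0=1$ and, for $1\le j\le\min(k,l)$,
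$$\mu_j=\mu_{j-1}+\nu_{j-1}(N-t_{k-j}-t_{l-j}),\qquad \nu_j=\nu_{j-1}t_{k-j}t_{l-j}.$$
Then $\mu_1\le N$, $\mu_j\ge N-2q$ and $0\le\nu_j\le q^{2j}$. By \eqref{eq-KK} and induction on $j$ we have
$$K(K^*)^j=\mu_j(K^*)^{j-1}+\nu_j(K^*)^jK\qquad\text{on }H_{k-j}\otimes H_{l-j}.$$
Define $c_0=1$ and $c_j=c_{j-1}\nu_{j-1}/\mu_j$. These numbers satisfy the stated bounds. For $X=\sum_{j\ge0}(-1)^jc_jE_j$ we get
$$KX=\sum_{j\ge1}(-1)^j\big(c_j\mu_j-c_{j-1}\nu_{j-1}\big)(K^*)^{j-1}K^j=0,$$
where we used $K^{\min(k,l)+1}=0$. Thus $X$ is self-adjoint, has range in $\ker K$ and is the identity on $\ker K$. It is therefore the orthogonal projection onto $\ker K=H_{k+l}$.
\end{proof}

\begin{prop}\label{prop-PPT}
For $k,l\ge 1$ we have $\Vert p_{k+l}^\Gamma-1\Vert\le\frac12$ on $H_k\otimes H_l$.
\end{prop}

\begin{proof}
The operator $E_j$ is the compression by $p_k\otimes p_l$ of a product of $j$ copies of $\cup\cup^*$, placed on $j$ nested pairs of factors across the cut. The partial transpose of $\cup\cup^*$ is the flip, and $p_k^t=p_k$. Hence $E_j^\Gamma$ is a compression of a unitary. Since $q^{j(j-1)}\le q^{2(j-1)}$, Lemma \ref{lem-expansion} gives
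$$\Vert p_{k+l}^\Gamma-1\Vert\le\sum_{j\ge1}c_j\le\frac1{N-2q-q^2}\le\frac12 .\qedhere$$
\end{proof}

In the other direction we show that every remaining TL-channel transmits quantum information, already for $N=3$.

\begin{prop}\label{prop-positive}
If $m<k+l$, then $Q(\Phi^{k\to l}_m)>0$.
\end{prop}

\begin{proof}
Write $k=x+s$, $l=y+s$ and $m=x+y$ with $s\ge1$. We regard the state $p^{k,l}_m/d_m$ as a state on $H_x\otimes H_s\otimes H_s\otimes H_y$, and we let $\omega$ be its marginal on $H_s\otimes H_s$. Both marginals of $\omega$ are maximally mixed.

Tracing out the first $x$ factors of $\cup_k\cup_k^*/d_k$ gives a state on $H_s\otimes H_k$ with maximally mixed first marginal, that is, the Choi state of a channel from $B(H_s)$ to $B(H_k)$. By Proposition \ref{prop-Choi}, $\omega$ is the Choi state of the composition of this channel, $\Phi^{k\to l}_m$ and a partial trace. The coherent information of the composition at the maximally mixed input gives
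$$Q(\Phi^{k\to l}_m)\ge\log d_s-H(\omega).$$
Let $F=\la\cup_s,\omega\cup_s\ra/d_s$ and let $h$ be the binary entropy. Measuring $\omega$ in a basis containing $\cup_s/\sqrt{d_s}$ does not decrease the entropy, so that
\begin{equation}\label{eq-hashing}
Q(\Phi^{k\to l}_m)\ge\log d_s-h(F)-(1-F)\log(d_s^2-1).
\end{equation}
The right hand side is increasing in $F\in[\frac12,1]$ and is at least $(2F-1)\log d_s-1$.

By \eqref{eq-intertwiner}, the compression of $1_x\otimes\cup_s\cup_s^*\otimes1_y$ to $H_k\otimes H_l$ dominates $\theta(x,y,s)\,p^{k,l}_m$. The $j$-th factor in \eqref{eq-theta} is
$$q^{-1}\,\frac{(1-q^{2j})(1-q^{2(x+y+j+1)})}{(1-q^{2(x+j)})(1-q^{2(y+j)})}\ge q^{-1}(1-q^{2j}).$$
Therefore
$$F\ge\frac{\theta(x,y,s)}{d_s}\ge\frac{1-q^2}{1-q^{2s+2}}\prod_{j=1}^s(1-q^{2j}).$$

If $s\ge2$, then $d_s\ge8$ and $F\ge(1-q^2)\big(1-\frac{q^2}{1-q^2}\big)=1-2q^2>0.7$, so that $(2F-1)\log d_s>1$. If $s=1$, then $d_s=N$ and $F\ge\frac{1-q^2}{1+q^2}=\frac{\sqrt{N^2-4}}{N}$. For $N\ge4$ this again gives $(2F-1)\log d_s>1$. For $N=3$ we evaluate \eqref{eq-hashing} at $F=\sqrt5/3$, where $\log3>1.584$, $h(F)<0.819$ and $(1-F)\log 8<0.764$. The result is positive.
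\end{proof}

When $k=0$ or $l=0$, the channel $\Phi^{k\to l}_{k+l}$ is a state preparation or the trace, and its complement is a state preparation or the identity. Everything we claim about these channels is then immediate, so we assume $k,l\ge1$ in all proofs below. Combining Propositions \ref{prop-Choi}, \ref{prop-PPT} and \ref{prop-positive} we obtain the first classification.

\begin{thm}\label{thm-PPT}
For $N\ge3$, the channel $\Phi^{k\to l}_m$ is PPT if and only if $Q(\Phi^{k\to l}_m)=0$, if and only if $m=k+l$.
\end{thm}

\section{Transpose degradability and the capacity formula}\label{sec-capacity}

From now on we fix $k,l$ and write $n=k+l$, $p=p_n\in B(H_k\otimes H_l)$ and $\Phi=\Phi^{k\to n}_l$. We identify $B(H_n)$ with $pB(H_k\otimes H_l)p$. By \eqref{eq-intertwiner} the Stinespring isometry of $\Phi$ is $\xi\mapsto\sqrt{d_k/d_n}\,(p\otimes1)(\xi\otimes\cup_l)$. Using $\la\cup_l,(X\otimes Y)\cup_l\ra=\Tr(XRY^tR)$ we get
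\begin{equation}\label{eq-pair}
\Phi(\rho)=\frac{d_k}{d_n}\,p(\rho\otimes1)p,\qquad R\,\widetilde{\Phi}(\rho)^tR=\frac{d_k}{d_n}(\Tr\otimes\id)\big(p(\rho\otimes1)\big).
\end{equation}
Both $\Phi$ and $\widetilde\Phi$ send the maximally mixed state to the maximally mixed state. We will use the two UCP maps
$$\Phi^*=\frac{d_k}{d_n}\,\id\otimes\Tr:B(H_n)\to B(H_k),$$
$$\Lambda:B(H_k)\to B(H_n),\quad x\mapsto p(x\otimes1)p,$$
and the number
\begin{equation}\label{eq-alpha}
\alpha=\frac{d_n}{d_kd_l}=\frac{(1-q^2)(1-q^{2n+2})}{(1-q^{2k+2})(1-q^{2l+2})}\in[1-q^2,1).
\end{equation}

\begin{lem}\label{lem-recovery}
We have $\Phi^*\Lambda=\alpha\,\id+(1-\alpha)\Theta$ for a UCP map $\Theta$. In particular, $\Phi^*\Lambda$ is invertible and $\norm{(\Phi^*\Lambda)^{-1}}_{cb}\le\frac32$.
\end{lem}

\begin{proof}
Put $p'=p-\alpha1$ on $H_k\otimes H_l$. Then $(\id\otimes\Tr)(p')=0$, so that
$$\Phi^*\Lambda(x)=\frac1{\alpha d_l}(\id\otimes\Tr)\big(p(x\otimes1)p\big)=\alpha x+\frac1{\alpha d_l}(\id\otimes\Tr)\big(p'(x\otimes1)p'\big).$$
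The second term is completely positive in $x$ and takes the value $1-\alpha$ at $x=1$. The Neumann series bounds the cb-norm of the inverse by $(2\alpha-1)^{-1}\le(1-2q^2)^{-1}\le\frac32$.
\end{proof}

The advantage of the transposed environment is that $p^\Gamma$, unlike $p$, is strictly positive. This leaves enough room to invert $\Phi$.

\begin{prop}\label{prop-transpose}
For $N\ge3$, the channel $\Phi^{k\to k+l}_l$ is transpose degradable.
\end{prop}

\begin{proof}
The map $L=\Lambda(\Phi^*\Lambda)^{-1}$ is unital, preserves adjoints and satisfies $\Phi^*L=\id$ and $\norm{L}_{cb}\le\frac32$. Consider the self-adjoint operator
$$J=\frac{d_k}{d_n}(L\otimes\id)(p^\Gamma)=\frac{d_k}{d_n}\Big(1+(L\otimes\id)(p^\Gamma-1)\Big)\in B(H_n\otimes H_l).$$
By Proposition \ref{prop-PPT} the second term in the bracket has norm at most $\frac34$, so $J\ge0$. Moreover $(\id\otimes\Tr)(J)=L(1)=1$. Hence $D(X)=(\Tr\otimes\id)(J(X^t\otimes1))$ is a channel. Since $\Phi(\rho)^t=\Phi(\rho^t)$, we have
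\begin{align*}
D(\Phi(\rho))&=(\Tr\otimes\id)\big((\Phi^*\otimes\id)(J)(\rho^t\otimes1)\big)\\
&=\frac{d_k}{d_n}(\Tr\otimes\id)\big(p^\Gamma(\rho^t\otimes1)\big)=R\,\widetilde{\Phi}(\rho)^tR
\end{align*}
by \eqref{eq-pair}. Thus $X\mapsto RD(X)R$ is the required channel.
\end{proof}

It was shown in \cite{BDHM10}, following \cite{DS05}, that transpose degradability removes the regularization from the quantum capacity. In our situation the argument is short and covers the private capacity as well.

\begin{thm}\label{thm-capacity}
For $N\ge3$ and all $k,l\ge0$ we have
$$Q(\Phi^{k\to k+l}_l)=P(\Phi^{k\to k+l}_l)=\log\frac{[k+l+1]}{[l+1]}$$
and $Q(\Phi^{k\to l}_{k+l})=P(\Phi^{k\to l}_{k+l})=0$. Consequently, $P(\Phi^{k\to l}_m)=0$ if and only if $m=k+l$.
\end{thm}

\begin{proof}
Let $\Psi=\Phi^{\otimes\nu}$. By Proposition \ref{prop-transpose} there is a channel sending $\Psi(\rho)$ to the full transpose of $\widetilde{\Psi}(\rho)$ for every $\rho$. The transpose preserves entropy, so data processing gives
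\begin{equation}\label{eq-less-noisy}
\chi(\mathcal{E},\widetilde{\Psi})\le\chi(\mathcal{E},\Psi)
\end{equation}
for every ensemble $\mathcal{E}$. This means that $P(\widetilde{\Phi})=0$, which is the claim for $\Phi^{k\to l}_{k+l}$.

Data processing for the relative entropy with respect to the maximally mixed states gives
$$\nu\log d_l-H(\widetilde{\Psi}(\rho))\le\nu\log d_n-H(\Psi(\rho)).$$
Thus $I_c(\rho,\Psi)\le\nu\log(d_n/d_l)$, with equality for the maximally mixed input. This is the formula for $Q$.

For an ensemble $\mathcal{E}=(\lambda_x,\rho_x)_x$ with average $\rho$ we have
$$\chi(\mathcal{E},\Psi)-\chi(\mathcal{E},\widetilde{\Psi})=I_c(\rho,\Psi)-\sum_x\lambda_xI_c(\rho_x,\Psi).$$
Coherent information vanishes on pure states, so this identity and \eqref{eq-less-noisy}, applied to ensembles of pure states, show that $I_c(\cdot,\Psi)\ge0$. The same identity for general ensembles then gives $P(\Phi)\le Q(\Phi)$. The last statement follows from Proposition \ref{prop-positive} and $Q\le P$.
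\end{proof}

\begin{rem}
Transpose degradability does not imply degradability in general. Indeed, \cite{ZW26} exhibits a channel with transpose degradable complement whose private capacity is superactivated by an anti-degradable erasure channel, and such a channel cannot be anti-degradable. Degradability of $\Phi$ therefore needs its own proof.
\end{rem}

\section{Symmetric extensions and degradability}

We now look for a symmetric extension of $p$ to $H_k\otimes H_l\otimes H_l$. For $Y\in B(H_k\otimes H_l)$ we write $Y_{12}$ and $Y_{13}$ for its two copies on this space, and $\tau$ for the normalized partial trace over the third factor. An extension has to be supported on the intersection of the ranges of $p_{12}$ and $p_{13}$. Let $\Pi$ be the projection onto this intersection, and put
$$\Delta=p_{12}-\Pi,\qquad T=\tau(\Delta),\qquad T_0=\tau(\Delta p_{13}\Delta).$$

\begin{lem}\label{lem-angle}
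With $\beta=q/(1-q)$ we have
$$T=(1-\alpha)p+T_0\qquad\text{and}\qquad\norm{T_0}\le\frac{q^2\beta^2}{1-\beta^2}.$$
\end{lem}

\begin{proof}
By \eqref{eq-Wenzl} we have
$$K_{12}K_{13}^*=\sum_i1\otimes b_i\otimes b_i^*-t_{k-1}\Big(\sum_ia_i^*\otimes b_i\otimes1\Big)\Big(\sum_ja_j\otimes1\otimes b_j^*\Big).$$
Each of the three sums is the product of a row contraction and a column contraction, since $\sum_i a_i^*a_i\le 1$ and $\sum_i b_i^*b_i\le1$. Hence $\norm{K_{12}K_{13}^*}\le1+q$. As $1-p=K^*(KK^*)^{-1}K$ and $\norm{K^*(KK^*)^{-1}}^2\le(N-2q)^{-1}$ by \eqref{eq-KK}, we get
$$\norm{(1-p_{12})(1-p_{13})}\le\frac{1+q}{N-2q}=\beta<1.$$

The operator $B=p_{12}(1-p_{13})p_{12}$ has support projection $\Delta$. Its nonzero spectrum is that of $(1-p_{13})p_{12}(1-p_{13})$, which lies in $[1-\beta^2,1]$. Thus $\Delta\le(1-\beta^2)^{-1}B$ and
$$\Delta p_{13}\Delta=\Delta-B\le\frac{\beta^2}{1-\beta^2}\,B.$$
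Since $\tau(p_{13})=\alpha1$, we have $\tau(B)=(1-\alpha)p$. Applying $\tau$ and using \eqref{eq-alpha} gives both claims.
\end{proof}

\begin{thm}\label{thm-degradable}
For $N\ge4$, the channel $\Phi^{k\to l}_m$ is anti-degradable if and only if $m=k+l$, and it is degradable if and only if $l=k+m$.
\end{thm}

\begin{proof}
The second statement follows from the first by passing to the complementary channel. By Propositions \ref{prop-Choi} and \ref{prop-positive} it only remains to find a symmetric extension of $p$. We define
$$\mathcal{M}:B(H_n)\to B(H_n),\qquad \mathcal{M}(Y)=\tau\big(\Pi(Y_{12}+Y_{13})\Pi\big).$$
It is enough to find $Y\ge0$ with $\mathcal{M}(Y)=2\alpha p$, since $\Pi(Y_{12}+Y_{13})\Pi$ is invariant under the exchange of the last two factors.

Substituting $\Pi=p_{12}-\Delta$ and using $\tau(p_{12}Y_{13}p_{12})=\alpha\Lambda\Phi^*(Y)$, we get
\begin{align*}
\mathcal{M}(Y)={}&Y+\alpha\Lambda\Phi^*(Y)-TY-YT+\tau(\Delta Y_{12}\Delta)\\
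&-\tau(\Delta Y_{13})p-p\,\tau(Y_{13}\Delta)+\tau(\Delta Y_{13}\Delta).
\end{align*}
The maps $Y\mapsto\tau(\Delta Y_{12}\Delta)$ and $Y\mapsto\tau(\Delta Y_{13}\Delta)$ are completely positive, with values $T$ and $T_0$ at the unit $p$ of $B(H_n)$. The Schwarz inequality for $\tau$ gives
$$\norm{\tau(\Delta Y_{13})}^2\le\norm{\tau(\Delta Y_{13}Y_{13}^*\Delta)}\le\norm{T_0}\norm{Y}^2,$$
and the same bound holds for $\tau(Y_{13}\Delta)$. For $N\ge4$ we have $q\le2-\sqrt3$, so Lemma \ref{lem-angle} gives $\norm{T_0}\le0.012$ and $\norm{T}\le0.084$. With $\mathcal{M}_0=\id+\alpha\Lambda\Phi^*$ we conclude that
$$\norm{\mathcal{M}-\mathcal{M}_0}\le3\norm{T}+2\norm{T_0}^{\frac12}+\norm{T_0}\le\frac12.$$

By Lemma \ref{lem-recovery}, the map $\id+\alpha\Phi^*\Lambda=(1+\alpha^2)\id+\alpha(1-\alpha)\Theta$ has an inverse of norm at most $(1-\alpha+2\alpha^2)^{-1}$. Hence $\mathcal{M}_0$ is invertible, with
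$$\mathcal{M}_0^{-1}=\id-\alpha\Lambda(\id+\alpha\Phi^*\Lambda)^{-1}\Phi^*$$
and
$$\norm{\mathcal{M}_0^{-1}}\le1+\frac{\alpha}{1-\alpha+2\alpha^2}\le1+\frac1{2\sqrt2-1}\le\frac85.$$
It follows that $\mathcal{M}$ is invertible with $\norm{\mathcal{M}^{-1}}\le8$.

Now $\mathcal{M}(p)=2(p-T)=2\alpha p-2T_0$. So the self-adjoint operator $Y=p+2\mathcal{M}^{-1}(T_0)$ satisfies $\mathcal{M}(Y)=2\alpha p$, and it is positive because $\norm{Y-p}\le16\norm{T_0}<1$.
\end{proof}

\section{Separability of Jones-Wenzl projections}

In this section $N\ge6$, and an {\em absolute} constant is one that does not depend on $N$, $k$ or $l$.

\subsection{Product subspaces}

We call an idempotent $f\in M_N(\Comp)$ {\em admissible} if $\Tr f\ge N/3$ and $\norm{f}\le N/6$. It need not be self-adjoint. In the next lemma $f$ acts on the last factor of $H_{k-1}\otimes H_1\supseteq H_k$.

\begin{lem}\label{lem-P}
There are operators $P(f)\in B(H_k)$, depending holomorphically on the admissible idempotent $f$, with the following properties.
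\begin{enumerate}
\item We have $\norm{P(f)}\le7\norm{f}^2$ and $\ran P(f)\subseteq H_k\cap(H_{k-1}\otimes\ran f)$.
\item If $f=f^*$, then $P(f)$ is the orthogonal projection onto this intersection, and $D(f)=p_kfp_k-P(f)$ satisfies $0\le D(f)\le1$.
\item If $f$ is a Haar distributed orthogonal projection of a fixed rank $r\ge N/3$, then $\int D(f)\,df\le4/N^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=1$ we take $P(f)=f$. Let $k\ge2$ and consider $K:H_{k-1}\otimes H_1\to H_{k-2}$, which has kernel $H_k$ and norm at most $\sqrt N$. By \eqref{eq-Wenzl},
$$G:=KfK^*=\sum_{i,j}f_{ij}\,a_ia_j^*=\Tr f-t_{k-2}\sum_{i,j}f_{ij}\,a_i^*a_j.$$
The last sum is zero if $k=2$ and a compression of $1\otimes f$ otherwise, so its norm is at most $\norm{f}\le\frac12\Tr f$. Hence $\norm{G^{-1}}\le2/\Tr f\le6/N$. We define $P(f)$ as the restriction to $H_k$ of
$$f-fK^*G^{-1}Kf.$$
The range of this operator is contained in $\ker K$ and in $H_{k-1}\otimes\ran f$, and its norm is at most $\norm{f}+6\norm{f}^2$. This proves (1).

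If $f=f^*$, then $fK^*G^{-1}Kf$ is the orthogonal projection onto the range of $fK^*$, which is the orthogonal complement of $\ker K\cap(H_{k-1}\otimes\ran f)$ in $H_{k-1}\otimes\ran f$. This proves (2), with $D(f)=p_kfK^*G^{-1}Kfp_k$.

For (3) let $f_0=f-r/N$ and $w_f=(1\otimes f_0)\cup$. For $\xi\in H_k$ we have $K\xi=0$, so that
$$\la\xi,D(f)\xi\ra\le\frac2r\norm{Kf_0\xi}^2=\frac2r\,\big\la\xi,(1\otimes w_fw_f^*)\xi\big\ra.$$
The vector $w_f$ is orthogonal to $\cup$ and satisfies $\norm{w_f}^2\le r$. Its distribution is invariant under the representation $\bar U\otimes U$ of the unitary group, which is irreducible on $\cup^\perp$. Hence $\int w_fw_f^*\,df\le r/(N^2-1)$, and (3) follows.
\end{proof}

Let $P'(g)$ and $D'(g)$ be the mirror images of these operators on $H_l$, with $g$ acting on the first factor. For an idempotent $f$ we put $f^\circ=1-f^t$. Its range is
\begin{equation}\label{eq-annihilator}
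\ran f^\circ=\{\eta\in\Comp^N:\cup^*(\xi\otimes\eta)=0\text{ for all }\xi\in\ran f\},
\end{equation}
which depends only on $\ran f$. Let $\mathcal{G}$ be the set of orthogonal projections of rank $r=\lfloor N/2\rfloor$ with its invariant probability measure. For $f\in\mathcal{G}$ both $f$ and $f^\circ$ are admissible orthogonal projections, and we set
$$\Pi_f=P(f)\otimes P'(f^\circ).$$
By \eqref{eq-annihilator} we have $K\Pi_f=0$, so that $\Pi_f\le p$. The average of these product projections is almost a multiple of $p$.

\begin{prop}\label{prop-average}
Let $\kappa=\frac{r(N-r)}{N^2-1}\in[\frac14,1]$ and $S=\kappa^{-1}\int_{\mathcal{G}}\Pi_f\,df$. There is an absolute constant $C_1$ such that $\norm{S-p}_\pi\le C_1/N$.
\end{prop}

\begin{proof}
We have
$$\Pi_f=p_kfp_k\otimes p_lf^\circ p_l-D(f)\otimes p_lf^\circ p_l-P(f)\otimes D'(f^\circ).$$
Since $D(f)^2\le D(f)$ and $D'(f^\circ)^2\le D'(f^\circ)$, Lemma \ref{lem-P} and \eqref{eq-GT} show that the integrals of the last two terms have projective norm at most $4/N$ each. The operator $\int f\otimes f^\circ\,df$ commutes with every $U\otimes\bar U$, annihilates $\cup$ and has trace $r(N-r)$, so it equals $\kappa(1-\frac1N\cup\cup^*)$. Therefore
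$$\Big\Vert S-\Big(1-\frac1NE_1\Big)\Big\Vert_\pi\le\frac{32}N.$$

The identity $\cup\cup^*=N\int U\otimes\bar U\,dU$ shows that $\norm{E_j}_\pi\le N^j$. Since $N\le2(N-2q)$, Lemma \ref{lem-expansion} gives
$$\Big\Vert p-\Big(1-\frac1NE_1\Big)\Big\Vert_\pi\le(Nc_1-1)+\sum_{j\ge2}N^jc_j\le\frac{2q}{N-2q}+\sum_{j\ge2}(2q)^j.$$
As $q\le 2/N\le\frac13$, the right hand side is at most an absolute constant times $N^{-2}$.
\end{proof}

\subsection{Entanglement witnesses}

The error in Proposition \ref{prop-average} has to be absorbed by product vectors that stay inside $H_n$. We do this on the dual side, with the help of a standard normal family argument. Let $\mathbb{D}=\{z\in\Comp:|z|<2\}$.

\begin{lem}\label{lem-Montel}
For every $\delta>0$ there is $C(\delta)$ such that every bounded holomorphic function $F$ on $\mathbb{D}\times\mathbb{D}$ satisfies
$$|F(0,1)|\le\delta\sup_{\mathbb{D}\times\mathbb{D}}|F|+C(\delta)\sup_{z\in\mathbb{D}}|F(z,\bar z)|.$$
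\end{lem}

\begin{proof}Otherwise there are $F_j$ with $\sup|F_j|=1$ and $|F_j(0,1)|>\delta+j\sup_z|F_j(z,\bar z)|$. By Montel's theorem a subsequence converges locally uniformly to a holomorphic function $F$ with $|F(0,1)|\ge\delta$ and $F(z,\bar z)=0$ on $\mathbb{D}$. Applying $\partial_z^i\partial_{\bar z}^j$ at $z=0$ shows that all Taylor coefficients of $F$ vanish, a contradiction.
\end{proof}

\begin{prop}\label{prop-witness}
There are absolute constants $N_1$ and $C_2$ with the following property. Let $N\ge N_1$, and let $W=pWp$ be self-adjoint and non-negative on all product vectors $\xi\otimes\eta\in H_k\otimes H_l$ which belong to $H_n$. Then
$$\norm{W}_*\le C_2\max_{f\in\mathcal{G}}\Tr(W\Pi_f).$$
\end{prop}

\begin{proof}
Let $w$ be the maximum on the right hand side.

We first bound $W$ on a single product subspace. Fix $f\in\mathcal{G}$, write $P=P(f)$ and $P'=P'(f^\circ)$, and let $x=PxP$ and $y=P'yP'$. If $x$ and $y$ are self-adjoint contractions, then
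$$2(\Pi_f\pm x\otimes y)=(P+x)\otimes(P'\pm y)+(P-x)\otimes(P'\mp y)$$
is a positive combination of projections onto product vectors in $H_n$. Hence $|\Tr(W(x\otimes y))|\le w$. Taking real and imaginary parts, we get for all $x=PxP$ and $y=P'yP'$ that
\begin{equation}\label{eq-diagonal}
|\Tr(W(x\otimes y))|\le4w\norm{x}\norm{y}.
\end{equation}

Next we treat two subspaces. Let $f_0,f_1\in\mathcal{G}$, choose a self-adjoint $h$ with $\norm{h}\le\pi$ and $f_1=e^{ih}f_0e^{-ih}$, and put $f_z=e^{izh}f_0e^{-izh}$ for $z\in\mathbb{D}$. The idempotents $f_z$ and $f_z^\circ$ have norm at most $e^{4\pi}$, so they are admissible if $N\ge6e^{4\pi}$. Then $P_z=P(f_z)$ and $P'_z=P'(f_z^\circ)$ are holomorphic in $z$, with norm at most $M=7e^{8\pi}$. For arbitrary contractions $x\in B(H_k)$ and $y\in B(H_l)$, the function
$$F(z,\zeta)=\Tr\Big(W\big(P_z\,x\,(P_{\bar\zeta})^*\otimes P'_z\,y\,(P'_{\bar\zeta})^*\big)\Big)$$
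is holomorphic on $\mathbb{D}\times\mathbb{D}$ and bounded by $M^4\norm{W}_*$.

For a given $z$ let $g\in\mathcal{G}$ be the orthogonal projection onto $\ran f_z$. By \eqref{eq-annihilator} we have $\ran g^\circ=\ran f_z^\circ$, so Lemma \ref{lem-P} gives $\ran P_z\subseteq\ran P(g)$ and $\ran P'_z\subseteq\ran P'(g^\circ)$. Thus \eqref{eq-diagonal} applies and yields $|F(z,\bar z)|\le4M^4w$. Lemma \ref{lem-Montel} with $\delta=(64M^4)^{-1}$ now gives
$$\big|\Tr\big(W\,\Pi_{f_0}(x\otimes y)\Pi_{f_1}\big)\big|=|F(0,1)|\le\frac1{64}\norm{W}_*+C_3w,$$
where $C_3=4M^4C(\delta)$ is absolute. Integrating over $f_0$ and $f_1$ and using $\kappa\ge\frac14$, we obtain
$$|\Tr(WS(x\otimes y)S)|\le\frac14\norm{W}_*+16C_3w.$$

Finally we write $S=p+Z$ and $X=x\otimes y$. Since $W=pWp$, we have
$$\Tr(WSXS)=\Tr(WX)+\Tr\big(W(ZX+XZ+ZXZ)\big).$$
If $N\ge10C_1$, then $\norm{Z}_\pi\le\frac1{10}$ by Proposition \ref{prop-average}, and the last term has modulus at most $\frac14\norm{W}_*$. Taking the supremum over $x$ and $y$ gives $\norm{W}_*\le\frac12\norm{W}_*+16C_3w$, so that we may take $C_2=32C_3$.
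\end{proof}

\begin{thm}\label{thm-separable}
There is an absolute constant $N_0$ such that for all $N\ge N_0$ and all $k,l\ge0$ the Jones-Wenzl projection $p_{k+l}$ is separable on $H_k\otimes H_l$. Consequently, for $N\ge N_0$ the channel $\Phi^{k\to l}_m$ is EB if and only if $m=k+l$.
\end{thm}

\begin{proof}
Let $N\ge N_0:=\max(N_1,C_1C_2)$. The separable operators form a closed convex cone. So it suffices to show that $\Tr(W_0p)\ge0$ for every self-adjoint $W_0$ which is non-negative on all product vectors of $H_k\otimes H_l$.

For a unitary $U$ on $\Comp^N$ let $\sigma(U)$ act on $(\Comp^N)^{\otimes n}$ by $U$ and $\bar U$ on alternate factors, with $U$ on the $k$-th one. Since $U\otimes\bar U$ and $\bar U\otimes U$ fix $\cup$, this restricts to a tensor product of a unitary on $H_k$ and a unitary on $H_l$, which commutes with $p$. By Lemma \ref{lem-P} (2) it satisfies $\sigma(U)\Pi_f\sigma(U)^*=\Pi_{UfU^*}$. The operator
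$$W=\int\sigma(U)\,pW_0p\,\sigma(U)^*\,dU$$
therefore satisfies the assumptions of Proposition \ref{prop-witness}, we have $\Tr(Wp)=\Tr(W_0p)$, and $w=\Tr(W\Pi_f)\ge0$ does not depend on $f\in\mathcal{G}$. By Propositions \ref{prop-average} and \ref{prop-witness},
$$\Tr(Wp)\ge\Tr(WS)-\norm{W}_*\norm{S-p}_\pi\ge\frac w\kappa-\frac{C_1C_2}N\,w\ge0.$$
The last statement follows from Proposition \ref{prop-Choi} and Theorem \ref{thm-PPT}.
\end{proof}

If a channel is EB, or is complementary to an EB channel, then its minimum output entropy is additive under tensor products with an arbitrary channel, and its classical capacity equals its one-shot Holevo capacity \cite{S02,KMNR07,BHTW10}. This gives the following exact counterpart of the asymptotic additivity studied in \cite{Y21}.

\begin{cor}\label{cor-additive}
Let $N\ge N_0$ and let $\Phi_1$ be a TL-channel of lowest weight. Then the classical capacity of $\Phi_1$ is $\max_{\mathcal{E}}\chi(\mathcal{E},\Phi_1)$, and the minimum output entropy satisfies
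$$H_{\min}(\Phi_1\otimes\Phi_2)=H_{\min}(\Phi_1)+H_{\min}(\Phi_2)$$
for every channel $\Phi_2$.
\end{cor}

\begin{rem}
For $3\le N<N_0$ our results show that $p_{k+l}$ is PPT, and for $N\ge4$ that it has a symmetric extension. We do not know whether it can be entangled in this range, nor whether $\Phi^{k\to k+l}_l$ is always degradable for $N=3$.
\end{rem}

\section{Examples}

\subsection{Channels into the fundamental representation}

For $l=1$, Wenzl's recursion reads $p_{k+1}=1-t_kE_1$ on $H_k\otimes H_1$. By Proposition \ref{prop-Choi} this means that
$$\Phi^{k\to1}_{k+1}(\rho)=\frac{\Tr(\rho)1-t_k\,\rho_{1}}{N-t_k},$$
where $\rho_1$ is the marginal of $\rho$ on the first tensor factor. For $k\ge2$ we have $t_k>1/N$, so that the map $X\mapsto\Tr(X)1-t_kX$ on $M_N(\Comp)$ is not even completely positive. Nevertheless its composition with $\rho\mapsto\rho_1$ is, after normalization, anti-degradable for $N\ge4$ and EB for $N\ge N_0$. The complementary channel has quantum and private capacity $\log([k+2]/N)$. For $N=3$ and $k=1,2,3$ these values are $\log\frac83$, $\log7$ and $\log\frac{55}3$.

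\subsection{Free cloning versus ordinary cloning}

For $SU(2)$ the channel $\Phi^{k\to k+l}_l$ is the optimal cloner from $k$ to $k+l$ qubits. Its coherent information at the maximally mixed input is $\log\frac{k+l+1}{l+1}$ \cite{BDHM10}, and this is its quantum capacity since the channel is covariant and degradable \cite{BCLY20}. It tends to $0$ as $l\to\infty$. For $O_N^+$ with $N\ge3$, Theorem \ref{thm-capacity} gives instead
$$Q(\Phi^{k\to k+l}_l)=k\log\frac1q+\log\frac{1-q^{2(k+l+1)}}{1-q^{2(l+1)}},$$
which decreases to $k\log\frac1q$. Thus free cloning retains at least $\log\frac{3+\sqrt5}2>1.38$ qubits of capacity for each of the $k$ input factors, however many factors are added.

\end{document}
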